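\documentclass[nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\usepackage{slashed,hyperref}
\newcommand{\ep}{\epsilon}
\newcommand{\ms}{\overline{\text{MS}}}
\newcommand{\Zms}{Z_{\rm ms}}
\newcommand{\gms}{\gamma_{\rm ms}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathsf{L}}
\allowdisplaybreaks

\begin{document}

\title{Four-loop anomalous dimensions of axial currents in SU(N)$\times$U(1)\\ and general product gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axial currents defined with Larin's $\gamma_5$ need both a minimal and a finite renormalization. For a mixed $SU(N)\times U(1)$ gauge group these constants have so far been computed to three loops. In this article, we express the mixing of the abelian anomaly operator into the axial currents through the Bjorken and Ellis-Jaffe coefficient functions. This separates the color structures that a pure QCD calculation cannot distinguish. We obtain the complete four-loop anomalous dimension matrix and the complete four-loop $\ms$ constants, non-singlet and pure-singlet, for Dirac fermions in arbitrary representations of any product of simple groups with at most one $U(1)$. We also determine the three-loop finite constant as a flavor matrix. Its pure-singlet part corrects the existing $SU(N)\times U(1)$ result, and we correct the corresponding three-loop form factor as well.
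\end{abstract}

\maketitle

\section{Introduction}
In dimensional regularization, no definition of $\gamma_5$ retains all of its four-dimensional properties. Multi-loop calculations therefore often use the non-anticommuting definition of refs.~\cite{tHV,BM} in the form given by Larin~\cite{LV,Larin93}. The price is an additional renormalization of the axial current, fixed by the chiral Ward identities and by the Adler-Bell-Jackiw equation~\cite{Adler,BJ,AB}. In Quantum Chromodynamics (QCD) the finite constants are known to four loops and the $\ms$ constants to five~\cite{LV,Larin93,LRV,ACC,CC4,CC5}.

Precision predictions also need photon corrections, and here less is known. The leading mixing for several gauge factors is familiar from the running of axion couplings~\cite{ALP}. The highest order available is due to Pati and Rana~\cite{PR}, who extracted three-loop constants for $SU(N)\times U(1)$ from quark form factors. Their explicit calculation was needed because a single QCD color factor can correspond to several structures of the mixed theory~\cite{AMR}. The ambiguity grows at four loops, where the QCD coefficient of $C_F^2n_f^2$ in the singlet anomalous dimension splits into four parts and that of $C_AC_F^2n_f$ into two.

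In this article, we resolve these splittings and obtain the four-loop anomalous dimensions and $\ms$ constants for general product groups. The two photons emitted by $F\widetilde F$ probe the same operator product expansion (OPE) as the polarized sum rules. Known two-loop results, supplemented by a few one-loop integrals in $d$ dimensions, then fix all the missing coefficients. The analogous use of the Bjorken sum rule for the $\gamma W$ box in beta decay is due to Marciano and Sirlin~\cite{MS}; see also ref.~\cite{gV}. Our method also gives the three-loop finite singlet constant, for which we disagree with ref.~\cite{PR}, and we account for the difference. We first set up the renormalization in flavor space. We then derive the relation to the sum rules and extend it to non-abelian factors, before presenting the results.

\section{Theory}
We consider massless Dirac fermions in $d=4-2\ep$ dimensions and a gauge group $\prod_jG_j$. The factors are simple, except for at most one $U(1)$, which we label by $e$. The couplings are $a_j=\alpha_j/(4\pi)$. Each flavor $f$ belongs to an irreducible representation, with Casimir $C_j^f$ and index $T_j^f$ under $G_j$. The index includes the multiplicity from the other factors. We absorb the couplings into the group invariants:
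\begin{align}
 c_j^f&=a_jC_j^f\,, & \tau_j^f&=a_jT_j^f\,, & A_j&=a_jC_{A,j}\,, & c^f&=\sum_jc_j^f\,, & \av{Y}_f&=\sum_jc_j^fY_j\,,\nonumber\\
 t_j&=\sum_r\tau_j^r\,, & u_j&=\sum_r\tau_j^rc^r\,, & M_{fh}&=\sum_j\tau_j^fc_j^h\,, & m_j^h&=\sum_rc_j^rM_{rh}\,. &&
\end{align}
Here $f,h,r$ are flavors and $A_e=0$. The flavor label is omitted when only one flavor is involved.

\subsection{Non-singlet Axial-vector Current}
With $\gamma_{\nu\rho\sigma}$ the antisymmetrized product of three Dirac matrices, the bare current of flavor $f$ is
\begin{equation}
 (J_f^\mu)_B=\frac{i}{3!}\,\epsilon^{\mu\nu\rho\sigma}\,\bar\psi_f\gamma_{\nu\rho\sigma}\psi_f\,.
\end{equation}
Non-singlet diagrams have the current on the open fermion line. They are renormalized by an $\ms$ factor and by a finite factor $D^f\equiv Z_5^{{\rm ns},f}$, which makes the axial and vector vertices coincide. The three-loop results of refs.~\cite{LV,PR} read, in our notation,
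\begin{align}
 \ln D={}&-4c+14c^2-\tfrac{107}{9}\av{A}+\tfrac49\av{t}
 +\big(96\zeta_3-\tfrac{170}{3}\big)c^3+\big(\tfrac{4550}{27}-160\zeta_3\big)c\av{A}-\tfrac{520}{27}c\av{t}\nonumber\\
 &+\big(56\zeta_3-\tfrac{2147}{27}\big)\av{A^2}+\big(\tfrac{712}{81}+\tfrac{64}{3}\zeta_3\big)\av{At}+\tfrac{208}{81}\av{t^2}
 +\big(\tfrac{148}{9}-\tfrac{64}{3}\zeta_3\big)\av{u}\,.
 \label{eq:D}
\end{align}
The only information here that goes beyond pure QCD is the separation of $\av{u}$ from $c\av{t}$. We confirm it in Appendix~\ref{app:one}.

\subsection{Pure-singlet Axial-vector Current}
Pure-singlet diagrams have the current on a closed loop of flavor $f$, while the open line has any flavor $h$. The renormalization is thus a matrix,
\begin{equation}
 (J_f^\mu)_R=\sum_h(Z_5\Zms)_{fh}\,(J_h^\mu)_B\,,\qquad (Z_5)_{fh}=D^f\delta_{fh}+P_{fh}\,,
 \label{eq:Z}
\end{equation}
where $\Zms-1$ contains only poles. In QCD, the sums of $Z_5$ and of $\Zms$ over $f$ do not depend on $h$ and give the usual singlet constants. Once the charges differ, no single factor can renormalize $\sum_fJ_f$.

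The matrix $P$ is fixed by imposing the anomaly equation in its Adler-Bardeen form~\cite{AB,Larin93},
\begin{equation}
 \partial_\mu(J_f^\mu)_R=\sum_jT_j^f\,a_j(G_j\widetilde G_j)_R=\sum_jT_j^f\,\partial_\mu\cK_j^\mu\,,\qquad \cK_j=a_j(K_j)_R\,.
 \label{eq:anom}
\end{equation}
Here $G\widetilde G=\epsilon_{\mu\nu\rho\sigma}G^{a\mu\nu}G^{a\rho\sigma}=\partial_\mu K^\mu$, and the Chern-Simons current $K$ is minimally subtracted. In Green functions, Eq.~\eqref{eq:anom} holds up to the usual $\mu$-independent contact terms~\cite{CC4}.

\section{Methodology}
We compute the mixing of $\cK_j$ into the currents to three loops, which gives their anomalous dimension to four. The calculation is done for the abelian factor, in the presence of arbitrary other factors. Universality of the color coefficients then transfers the result to every $G_j$. All multi-loop input is taken from the literature and is stated where it is used.

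\subsection{UV renormalization}
The couplings run according to $d\ln a_j/d\ln\mu^2=-\ep+\beta_j$, with~\cite{PGJ,PT,BTT}
\begin{align}
 \beta_j={}&\big[-\tfrac{11}{3}A+\tfrac43t\big]_j+\big[-\tfrac{34}{3}A^2+\tfrac{20}{3}At+4u\big]_j\nonumber\\
 &+\big[-\tfrac{2857}{54}A^3+\tfrac{1415}{27}A^2t-\tfrac{158}{27}At^2+8Au+\tfrac{133}{9}u^A-\tfrac{44}{9}u^t-2u^c\big]_j+\dots\,,
 \label{eq:beta}
\end{align}
where $u_j^A=\sum_r\tau_j^r\av{A}_r$, $u_j^t=\sum_r\tau_j^r\av{t}_r$ and $u_j^c=\sum_r\tau_j^r(c^r)^2$. On functions of the couplings, $d/d\ln\mu^2$ acts as
\begin{equation}
 \cD=\cB-\ep\,\sL\,,\qquad \cB=\sum_j\beta_ja_j\frac{\partial}{\partial a_j}\,,\qquad \sL=\sum_ja_j\frac{\partial}{\partial a_j}\,.
\end{equation}
The operator $\sL$ counts the order in the couplings.

Multiplied by its bare coupling, a Chern-Simons current needs no counterterm proportional to itself~\cite{Bos,LW}. It needs none proportional to another $K_i$ either. Both facts follow in the background-field gauge. The vertices of $K_j$ with two or more quantum fields are invariant under background transformations of all factors, whereas no $K_i$ is invariant. Hence
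\begin{equation}
 \cK_j=\mu^{-2\ep}a_{j,B}(K_j)_B+X_j\,J_B\,,
 \label{eq:K}
\end{equation}
where $X_j$ is a row vector in flavor space that contains only poles. We define the anomalous dimensions by
\begin{equation}
 \cD\Zms=\gms\Zms\,,\qquad (\cD+\ep)X_j=\Gamma_j\,Z_5\Zms\,.
 \label{eq:RG}
\end{equation}
Both $\gms$ and $\Gamma_j$ are finite and contain no positive power of $\ep$, so they are independent of $\ep$. In four dimensions, $d\cK_j/d\ln\mu^2=\Gamma_jJ_R$ and $dJ_R/d\ln\mu^2=\gamma J_R$. Differentiating Eqs.~\eqref{eq:anom} and \eqref{eq:Z} gives
\begin{equation}
 \gamma_{fh}=\sum_jT_j^f\,\Gamma_{jh}\,,\qquad \gms=Z_5^{-1}\big(\gamma Z_5-\cB Z_5\big)\,.
 \label{eq:gms}
\end{equation}
This is the matrix version of a formula of Chen and Czakon~\cite{CC5}. It shows that the four-loop $\Zms$ requires $Z_5$ and $\Gamma_j/a_j$ only to three loops. At lowest order, $\Gamma_{jh}=-12a_jc_j^h$, $\gamma=-12M$ and $P=3M$~\cite{Larin93}.

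\subsection{Extracting the renormalization constants}
\subsubsection{Relation to the sum rules}
We insert $K_e$ at zero momentum into the vertex of an off-shell fermion with Euclidean momentum $p\neq0$. The Levi-Civita tensor factors out, and we work with the tensors $A_{[\nu}\partial_\rho A_{\sigma]}$ and $\bar\psi\gamma_{\nu\rho\sigma}\psi$ in $d$ dimensions. The operator emits two photons with momenta $\pm k$. They propagate with the full propagator $1/[k^2(1+\Pi)]$ and end on the photon-irreducible forward Compton amplitude. Their longitudinal parts drop out, because the operator vertex is antisymmetric in $k$ and the two photon indices.

Since $e_BA_B$ is not renormalized, the integrand is finite at fixed $k$ once the external fermion fields are renormalized. The zero-momentum channel causes no infrared divergence. A cut through two fermions of momentum $l$ behaves as $d^4l/l^2$. A cut through two gauge bosons behaves as $d^4l/l^4$ times a vertex that is odd in $l$. The poles that $X_e$ must cancel therefore come from $k\to\infty$ alone.

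In this limit we use the OPE of two electromagnetic currents. Its part antisymmetric in the photon indices $\nu,\sigma$ is proportional to
\begin{equation}
 \sum_hC_h\,\frac{k^\rho}{k^2}\,(\bar\psi_h\gamma_{\nu\rho\sigma}\psi_h)_R\,,
 \label{eq:OPE}
\end{equation}
up to power corrections. Gauge invariance excludes the Chern-Simons currents, and charge conjugation excludes the vector current. No evanescent operator appears, since one vector $k$ cannot reduce an antisymmetric tensor of higher rank to two free indices.

At $\ep=0$, $C_h$ is the coefficient function of the Bjorken and Ellis-Jaffe sum rules. In QCD at $\mu^2=k^2$ these are~\cite{GL,LarinEJ}
\begin{equation}
 C^{\rm ns}=1-3C_Fa_s+C_F\big(\tfrac{21}{2}C_F-23C_A+4n_f\big)a_s^2\,,\qquad
 C^{\rm s}=C^{\rm ns}+\big(\tfrac13+8\zeta_3\big)C_Fn_fa_s^2\,,
\end{equation}
with $T_F=1/2$ and the singlet current normalized by Eq.~\eqref{eq:anom}. The extra singlet term comes from diagrams with both photons on a closed loop. At this order each color factor has a unique generalization. Including the factor $a_e$ in $C_h$, we have
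\begin{equation}
 C_h\big|_{\ep=0}=c_e^h\Big[1-3c^h+\tfrac{21}{2}(c^h)^2-23\av{A}_h+8\av{t}_h\Big]+\big(\tfrac23+16\zeta_3\big)m_e^h\,.
 \label{eq:C}
\end{equation}
We also need the one-loop coefficient of the $\ms$ current to order $\ep$, and the renormalized vacuum polarization:
\begin{align}
 (CZ_5)_h&=c_e^h\big[1-(7+9\ep)\,c^h+\dots\big]\,,\label{eq:C1}\\
 \Pi&=\big(\tfrac{20}{9}+\tfrac{112}{27}\ep\big)t_e+\big(\tfrac{55}{3}-16\zeta_3\big)u_e+\dots\,.\label{eq:Pi}
\end{align}
The two-loop term of $\Pi$ is standard~\cite{BCKR}. The $\ep$-dependent terms are obtained in Appendix~\ref{app:one}, where we also fix the normalization of the loop measure.

The angular average in the $k$ integral gives $1/d$, and the measure gives $1/(1-\ep)$. It is therefore convenient to define the row vector
\begin{equation}
 \omega(a,\ep)=-12a_e\,n(\ep)\,\frac{CZ_5}{(1+\Pi)^2}\,,\qquad
 n(\ep)=\frac{4}{d(1-\ep)}=1+\tfrac32\ep+\tfrac74\ep^2+\dots\,.
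 \label{eq:omega}
\end{equation}
The $\ep$-independent constant $-12$ is fixed by the one-loop mixing. Let $\hat\omega(k^2)$ denote $\omega\Zms$ with the couplings taken at the scale $k^2$. This is the coefficient of the bare currents, and it does not depend on $\mu$. Up to terms that are finite as $\ep\to0$, the first term of Eq.~\eqref{eq:K} equals the integral below multiplied by $J_B$. Finiteness of $\cK_e$ is then the statement that
\begin{equation}
 X_e+\int_{\mu^2}^\infty\frac{dk^2}{k^2}\Big(\frac{k^2}{\mu^2}\Big)^{\ep}\hat\omega(k^2)=\phi(a,\ep)\,\Zms\,,
 \label{eq:fin}
\end{equation}
with $\phi$ regular at $\ep=0$. The integral converges for $\ep>0$, since a term of order $L\ge2$ in $\hat\omega$ scales as $(k^2)^{-L\ep}$. Applying $d/d\ln\mu^2+\ep$ and using Eq.~\eqref{eq:RG}, we find
\begin{equation}
 \Gamma_eZ_5=\omega+\big[\cB-\ep(\sL-1)\big]\phi+\phi\,\gms\,.
 \label{eq:diff}
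\end{equation}
The left-hand side is independent of $\ep$. With $\omega=\sum_n\omega_n\ep^n$ and $\phi=\sum_n\phi_n\ep^n$, the positive powers of $\ep$ give
\begin{equation}
 (\sL-1)\,\phi_{n-1}=\omega_n+\cB\phi_n+\phi_n\gms\,,\qquad n\ge1\,.
 \label{eq:rec}
\end{equation}
This determines $\phi$ order by order. Setting $\varphi=\phi_0Z_5^{-1}$ and using Eq.~\eqref{eq:gms}, the $\ep^0$ term of Eq.~\eqref{eq:diff} becomes
\begin{equation}
 \Gamma_e=-12a_e\,\frac{C}{(1+\Pi)^2}\bigg|_{\ep=0}+\cB\varphi+\varphi\,\gamma\,.
 \label{eq:master}
\end{equation}
Equation~\eqref{eq:master} holds to all orders in all couplings.

\subsubsection{Solution through three loops}
We need $\varphi$ only through third order in the couplings. In units of $-12a_ec_e^h$, Eqs.~\eqref{eq:C1}--\eqref{eq:omega} give
\begin{equation}
 \omega_0=1-7c^h-\tfrac{40}{9}t_e\,,\qquad \omega_1=\tfrac32-\tfrac{39}{2}c^h-\tfrac{404}{27}t_e\,,\qquad \omega_2=\tfrac74\,.
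\end{equation}
At lowest order $\cB(a_ec_e^h)=\frac83t_e\,a_ec_e^h$, and $\gms$ starts at second order. In the same units, Eq.~\eqref{eq:rec} and $Z_5^{-1}=1+4c^h+\dots$ yield
\begin{equation}
 \phi_1=\tfrac74\,,\qquad \phi_0=\tfrac32-\tfrac{39}{4}c^h-\tfrac{139}{27}t_e\,,\qquad \varphi=\tfrac32-\tfrac{15}{4}c^h-\tfrac{139}{27}t_e\,.
 \label{eq:phi}
\end{equation}
The three terms of Eq.~\eqref{eq:master} now follow from Eqs.~\eqref{eq:beta}, \eqref{eq:C}, \eqref{eq:Pi} and $\gamma=-12M$. They are listed in Table~\ref{tab:terms}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c||c|}
\hline
structure & $C/(1+\Pi)^2$ & $\cB\varphi$ & $\varphi\gamma$ & coefficient in $\Gamma_e/a_e$\\
\hline\hline
$c_e$ & $1$ & $0$ & $0$ & $-12$\\
\hline
$c_e\,c$ & $-3$ & $0$ & $0$ & $36$\\
$c_e\,t_e$ & $-\frac{40}{9}$ & $4$ & $0$ & $\frac{16}{3}$\\
\hline
$c_e\,c^2$ & $\frac{21}{2}$ & $0$ & $0$ & $-126$\\
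$c_e\av{A}$ & $-23$ & $\frac{55}{4}$ & $0$ & $111$\\
$c_e\,t_e^2$ & $\frac{400}{27}$ & $-\frac{556}{27}$ & $0$ & $\frac{208}{3}$\\
$c_e\,t_e\,c$ & $\frac{40}{3}$ & $-10$ & $0$ & $-40$\\
$c_e\av{t}$ & $8$ & $-5$ & $0$ & $-36$\\
$c_e\,u_e$ & $32\zeta_3-\frac{110}{3}$ & $12$ & $0$ & $296-384\zeta_3$\\
$m_e$ & $16\zeta_3+\frac23$ & $0$ & $-18$ & $208-192\zeta_3$\\
\hline
\end{tabular}
\caption{Evaluation of Eq.~\eqref{eq:master}. The three middle columns are in units of $-12a_e$.}
\label{tab:terms}
\end{table}

\subsubsection{The finite constant}
Between fermions of flavor $h\neq f$, Eq.~\eqref{eq:anom} has no contact terms. Its term linear in the momentum transfer states that $(J_f)_R$ and $\sum_jT_j^f\cK_j$ have equal vertices at zero momentum transfer. We take $f$ to be charged only under $U(1)$. For the moment we also omit the terms proportional to $c^f$, which come from corrections to the triangle and from $D^f$.

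Through three loops, $J_f$ then couples to the open line only through the one-loop triangle with two photons. Appendix~\ref{app:one} shows that this triangle equals the two-photon vertex of $T_e^f\cK_e$, multiplied by
\begin{equation}
 \Delta(\ep)\,\Big(\frac{\mu^2}{k^2}\Big)^\ep\,,\qquad \Delta(\ep)=1+2\ep+4\ep^2+\dots\,.
 \label{eq:Delta}
\end{equation}
The convergent parts of the two $k$ integrals thus agree at $\ep=0$, and only the large-$k$ parts need to be compared. For the $\ms$ current, Eq.~\eqref{eq:fin} holds with $(k^2/\mu^2)^\ep\hat\omega$ replaced by $\Delta\hat\omega$, and with its own counterterm in place of $X_e$. Its finite part $\phi'$ obeys, to the order needed,
\begin{equation}
 \sL\,\phi'_{n-1}=(\Delta\omega)_n+\cB\phi'_n\,,\qquad n\ge1\,.
\end{equation}
In units of $-12a_ec_e^h$ we have $(\Delta\omega)_1=\frac72-\frac{67}{2}c^h-\frac{644}{27}t_e$ and $(\Delta\omega)_2=\frac{35}{4}$. Therefore
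\begin{equation}
 \phi'_1=\tfrac{35}{8}\,,\qquad \phi'_0=\tfrac74-\tfrac{67}{6}c^h-\tfrac{329}{81}t_e\,.
\end{equation}
The finite counterterm must supply the difference between the two vertices:
\begin{equation}
 P_{fh}=T_e^f\,(\phi_0-\phi_0')_h=\tau_e^fc_e^h\Big[3-17c^h+\tfrac{352}{27}t_e+O(c^f)\Big]\,.
 \label{eq:Pab}
\end{equation}
The coefficients $3$ and $352/27$ agree with the QCD results of refs.~\cite{Larin93,ACC}.

\subsection{Abelianization}
We now pass from the abelian factor to a general $G_j$. With the couplings absorbed into the generators, the gauge algebra is a single reductive Lie algebra. The color factor of a diagram with $K_j$ is that of a fermion self-energy diagram in which one gauge line is restricted to $G_j$. For the three-boson vertex of $K_j$, any one of the attached lines can be chosen. The projector on $G_j$ passes through the structure constants, so the usual color reduction~\cite{RSV} applies unchanged. The restriction only fixes one of the summed group labels to be $j$.

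At three loops the self-energy color factors are
\begin{equation}
 c^3,\quad c\av{A},\quad c\av{t},\quad \av{A^2},\quad \av{At},\quad \av{t^2},\quad \av{u}\,.
\end{equation}
The symmetric part of a fermion loop with three vector vertices cancels by Furry's theorem. Each of $c\av{A}$, $c\av{t}$ and $\av{u}$ has two inequivalent group labels, and each of the others has one. This gives the ten structures in Table~\ref{tab:abel}. Their coefficients are pure numbers, the same for every factor and every fermion content.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
QCD color factor & structures in $\Gamma_j/a_j$ & QCD coefficient\\
\hline\hline
$C_F^3$ & $c_jc^2$ & $-126$\\
$C_AC_F^2$ & $c_jA_jc$, \ $c_j\av{A}$ & $461$\\
$C_A^2C_F$ & $c_jA_j^2$ & $-\frac{1607}{3}$\\
$C_AC_Fn_fT_F$ & $c_jA_jt_j$ & $576\zeta_3-\frac{328}{3}$\\
$C_Fn_f^2T_F^2$ & $c_jt_j^2$ & $\frac{208}{3}$\\
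$C_F^2n_fT_F$ & $c_jt_jc$, \ $c_j\av{t}$, \ $c_ju_j$, \ $m_j$ & $428-576\zeta_3$\\
\hline
\end{tabular}
\caption{Three-loop color structures, and the coefficients of $a_s^3$ in $\gamma_s/(a_sn_fT_F)$ in QCD~\cite{LRV,CC5}.}
\label{tab:abel}
\end{table}

Table~\ref{tab:terms} determines the seven structures that do not contain $A_j$. QCD determines $c_jA_j^2$ and $c_jA_jt_j$, and it gives $461-111=350$ for $c_jA_jc$. At two loops the only further structure is $c_jA_j$, whose coefficient is $-284/3$~\cite{Larin93}.

The remaining three rows of Table~\ref{tab:abel} were not used, so they test the calculation. Table~\ref{tab:terms} reproduces $-126$ and $208/3$, and for the last row it gives
\begin{equation}
 -40-36+(296-384\zeta_3)+(208-192\zeta_3)=428-576\zeta_3\,.
 \label{eq:check}
\end{equation}
The right-hand side was originally obtained by a direct multi-loop calculation. The check involves all three terms of Eq.~\eqref{eq:master}, including the coefficient of $c^h$ in $\varphi$.

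The same reduction applies to $P$. Its three-loop structures are $\tau_j^fc_j^h$ multiplied by $A_j$, $t_j$, $c^h$ or $c^f$. In QCD the coefficients of $C_A$, $n_fT_F$ and $C_F$ are $52\zeta_3-\frac{326}{27}$, $\frac{352}{27}$ and $23-48\zeta_3$~\cite{ACC}. Since Eq.~\eqref{eq:Pab} gives $-17$ for $c^h$, the coefficient of $c^f$ is $40-48\zeta_3$.

\section{Results}
Through four loops, the anomalous dimension matrix of the axial currents is
\begin{equation}
 \gamma_{fh}=\sum_j\tau_j^fc_j^h\,H_j^h+(208-192\zeta_3)\,(M^2)_{fh}\,,
 \label{eq:gamma}
\end{equation}
where
\begin{align}
 H_j^h={}&-12-\tfrac{284}{3}A_j+\tfrac{16}{3}t_j+36c^h
 -\tfrac{1607}{3}A_j^2+\big(576\zeta_3-\tfrac{328}{3}\big)A_jt_j+\tfrac{208}{3}t_j^2+(296-384\zeta_3)u_j\nonumber\\
 &+c^h\big(350A_j-40t_j-126c^h\big)+111\av{A}_h-36\av{t}_h\,.
\end{align}
The anomaly operators mix according to $\Gamma_{jh}=a_j[c_j^hH_j^h+(208-192\zeta_3)m_j^h]$. Through three loops, the pure-singlet finite constant is
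\begin{equation}
 P_{fh}=\sum_j\tau_j^fc_j^h\Big[3+\big(52\zeta_3-\tfrac{326}{27}\big)A_j+\tfrac{352}{27}t_j-17c^h+(40-48\zeta_3)c^f\Big]\,.
 \label{eq:P}
\end{equation}
Inserting Eqs.~\eqref{eq:D}, \eqref{eq:gamma} and \eqref{eq:P} into Eq.~\eqref{eq:gms} gives the complete four-loop $\ms$ constants. We list them in Appendix~\ref{app:res}.

For $SU(N)\times U(1)$ with $n_f$ quarks $q$ and any number of leptons $l$, one sets
\begin{equation}
 c_s^q=a_sC_F\,,\quad \tau_s^q=a_sT_F\,,\quad c_e^q=a_ee_q^2\,,\quad \tau_e^q=a_eNe_q^2\,,\quad c_e^l=\tau_e^l=a_ee_l^2\,,\quad c_s^l=\tau_s^l=0\,.
\end{equation}
We define $\cQ_q=\sum_qe_q^2$, $\cQ=N\cQ_q+\sum_le_l^2$ and $\cQ^{(2)}=N\sum_qe_q^4+\sum_le_l^4$. The new coefficients of $a_s^ma_e^n$ in the quark sector are then
\begin{align}
 \gamma_{qq'}^{(3,1)}&=C_FT_F\Big[e_{q'}^2\big(350C_A-252C_F-40n_fT_F\big)+(296-384\zeta_3)T_F\cQ_q\Big]\,,\\
 \gamma_{qq'}^{(2,2)}&=C_F\Big[Ne_q^2e_{q'}^2\big(111C_A-126C_F-36n_fT_F\big)-T_Fe_{q'}^2\big(126e_{q'}^2+36\cQ\big)\nonumber\\
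 &\qquad\quad+(208-192\zeta_3)NT_F\cQ_q\big(e_q^2+e_{q'}^2\big)\Big]\,,\\
 \gamma_{qq'}^{(1,3)}&=NC_Fe_q^2e_{q'}^2\Big[-252e_{q'}^2-40\cQ+(296-384\zeta_3)N\cQ_q\Big]\,,\\
 \gamma_{qq'}^{(0,4)}&=Ne_q^2e_{q'}^2\Big[-126e_{q'}^4-76e_{q'}^2\cQ+\tfrac{208}{3}\cQ^2+(504-576\zeta_3)\cQ^{(2)}\Big]\,.
\end{align}
This is also the first order at which the gluonic operator mixes into a lepton current,
\begin{equation}
 \Gamma_{sl}=(208-192\zeta_3)\,a_s^2a_e^2\,NC_F\cQ_q\,e_l^2\,.
\end{equation}

Our three-loop pole constants agree with ref.~\cite{PR}, but the finite pure-singlet constant does not. That reference calls the coefficients of $c^h$ and $c^f$ in Eq.~\eqref{eq:P} $a$ and $b$. Table~\ref{tab:ab} compares the values. The sums $a+b$ agree, so the QCD limit cannot reveal the difference, which is $156(c^f-c^h)M_{fh}$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|}
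\hline
 & $a$ & $b$\\
\hline\hline
$Z_5^{\rm s}$, ref.~\cite{PR} & $-173$ & $196-48\zeta_3$\\
$Z_5^{\rm s}$, this work & $-17$ & $40-48\zeta_3$\\
\hline
form factor, ref.~\cite{PR} & $409-96\zeta_2-\frac{192}{5}\zeta_2^2$ & $32\zeta_2$\\
form factor, renormalized with Eq.~\eqref{eq:Z} & $409-64\zeta_2-\frac{192}{5}\zeta_2^2$ & $0$\\
\hline
\end{tabular}
\caption{Three-loop pure-singlet coefficients. The last row is derived from the row above it, as explained in the text.}
\label{tab:ab}
\end{table}

The difference can be understood from the prescription stated in ref.~\cite{PR}. There the current is multiplied by one overall factor, built from the charge of the external quark. The two-loop pure-singlet amplitude is thereby multiplied by $1-4c^h$, whereas Eq.~\eqref{eq:Z} multiplies it by $1-4c^f$. The mismatch is proportional to that amplitude. It depends on the process and on $\mu$, so no renormalization constant can remove it in general.

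For the on-shell form factor at $\mu^2=-q^2$, the renormalized two-loop amplitude is $(8\zeta_2-36)M_{fh}$~\cite{GP,CCN}. Without the finite counterterm $3M$ it is $(8\zeta_2-39)M_{fh}$. The form factor of ref.~\cite{PR} therefore exceeds the one renormalized with Eqs.~\eqref{eq:Z} and \eqref{eq:P} by
\begin{equation}
 \big[4(8\zeta_2-39)+156\big](c^f-c^h)M_{fh}=32\zeta_2\,(c^f-c^h)M_{fh}\,.
\end{equation}
The shift of $156$ cancels exactly the rational part of the mismatch. Subtracting the remainder gives the last row of Table~\ref{tab:ab}. We have not repeated the three-loop on-shell calculation, on which this row relies.

The outcome $b=0$ is an independent check of Eq.~\eqref{eq:P}. The structure $c^f$ comes from the two-loop triangle. After renormalization, this correction vanishes for arbitrary off-shell momenta~\cite{JT}, so it should leave no trace in the form factor.

Equation~\eqref{eq:master} also has a consequence beyond four loops. In quenched QED, $\Pi$, $\cB$ and $\gamma$ vanish on its right-hand side, and $\Gamma_e=-12a_eC$ exactly. The coefficient of $a_s^{n+2}C_F^{n+1}n_f$ in the QCD singlet anomalous dimension $\gamma_s$ is therefore $-6$ times that of $a_s^nC_F^n$ in the Bjorken function. For $n=0,\dots,4$ the latter coefficients are $1,\,-3,\,\frac{21}{2},\,-\frac32$ and $-\frac{4823}{8}-96\zeta_3$~\cite{BCK}. The first four reproduce the known values $-6,\,18,\,-63,\,9$ through five loops~\cite{CC5}. The fifth gives the six-loop term
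\begin{equation}
 \gamma_s\big|_{a_s^6C_F^5n_f}=\tfrac{14469}{4}+576\zeta_3\,.
\end{equation}

\section{Conclusion}
With more than one gauge factor, the renormalization of axial currents is a matrix problem in flavor space, and QCD results alone do not determine it. The missing information is contained in the polarized sum rules, which govern the ultraviolet behavior of the abelian anomaly operator through Eq.~\eqref{eq:master}.

From this relation we have obtained the anomalous dimension matrix and the $\ms$ constants of the axial currents at four loops. This is one order beyond the previous $SU(N)\times U(1)$ results, and it covers general product groups with Dirac fermions. We have also derived the three-loop finite matrix, which corrects the earlier pure-singlet constant and form factor. Together, these results renormalize any three-loop matrix element of the axial currents and anomaly operators, and they give the scale dependence of the currents at four loops. We have not determined the four-loop finite constant $Z_5$ of the mixed theory, nor the four-loop constants of the pseudo-scalar current.

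\appendix

\section{One-loop integrals}
\label{app:one}
We absorb $(4\pi)^\ep/\Gamma(1-\ep)$ per loop into the couplings. This differs from the usual $\ms$ factor by $1+O(\ep^2)$, and changes neither the renormalization constants nor renormalized quantities at $\ep=0$. We use Euclidean metric, Feynman gauge and $k^2=\mu^2=1$. Let $I_n$ be the one-loop integral with denominator $(l^2)^n(l+k)^2$, with the factor $1/(16\pi^2)$ removed. Then $I_0=0$ and
\begin{equation}
 I_1=\frac{\Gamma(1+\ep)\Gamma(1-\ep)^3}{\ep(1-2\ep)\Gamma(1-2\ep)}=\frac{1+O(\ep^3)}{\ep(1-2\ep)}\,,\qquad
 I_2=-(d-3)I_1\,,\qquad I_3=\tfrac12(d-3)(d-4)I_1\,.
\end{equation}
The one-loop vacuum polarization is $2t_eI_1(d-2)/(d-1)$. Subtracting its pole gives the first term of Eq.~\eqref{eq:Pi}.

The bare OPE coefficient is the Compton amplitude at zero fermion momentum~\cite{GLT}. We take the photon indices $\nu\ne\sigma$ orthogonal to $k$, so that the tree amplitude is $\gamma_{\nu k\sigma}\equiv k_\rho\gamma_{\nu\rho\sigma}$. The corrections below are given relative to it, in units of $c^hI_1$. The self-energy gives $-(d-2)/2$. For the vertex corrections we use
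\begin{equation}
 \int_l\frac{l_\alpha(l+k)_\beta}{(l^2)^2(l+k)^2}=\frac{I_1}{4}\big[\delta_{\alpha\beta}+(d-4)k_\alpha k_\beta\big]\,.
\end{equation}
Contracted with $\gamma_\mu\gamma_\alpha\gamma_\nu\gamma_\beta\gamma_\mu$, this gives $(d-2)(d-3)/2$ for each of the two vertices.

The box and the triangle share the numerator, with $q=l+k$,
\begin{equation}
 \slashed l\,\gamma_{\nu q\sigma}\,\slashed l=-l^2\gamma_{\nu q\sigma}+2\big(l_\nu\gamma_{lk\sigma}+l\!\cdot\!q\,\gamma_{\nu l\sigma}+l_\sigma\gamma_{\nu kl}\big)\,.
\end{equation}
We average over the directions of $l$ orthogonal to $k$, and drop terms proportional to $q^2$, which give scaleless integrals. The numerator becomes $W\gamma_{\nu k\sigma}$, with
\begin{equation}
 W=\frac{1-l^2}{2}-\frac{(1-l^2)^2}{d-1}\,.
\end{equation}
The two integrals are
\begin{align}
 \int_l\frac{W}{(l^2)^3q^2}&=\frac{I_3-I_2}{2}-\frac{I_3-2I_2+I_1}{d-1}=\tfrac14(d-2)(d-5)I_1\,,\label{eq:box}\\
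 \int_l\frac{W}{(l^2)^2q^2}&=\frac{I_2-I_1}{2}-\frac{I_2-2I_1}{d-1}=\ep I_1\,.\label{eq:tri}
\end{align}
In the box, Eq.~\eqref{eq:box} is multiplied by the factor from $\gamma_\mu\gamma_{\nu k\sigma}\gamma_\mu=(6-d)\gamma_{\nu k\sigma}$. The sum of all corrections is
\begin{equation}
 \frac{d-2}{4}\big[-2+4(d-3)+(6-d)(d-5)\big]I_1=-\ep(1-\ep)(7+2\ep)I_1=-7-9\ep+O(\ep^2)\,.
\end{equation}
Since $\Zms=1$ at one loop, this is Eq.~\eqref{eq:C1}. In the triangle, the trace of Eq.~\eqref{eq:tri} with the current vertex produces the tensor of the $K_e$ vertex and no further dependence on $d$. The normalization at $\ep=0$ is the one-loop anomaly. Hence $\Delta=\ep I_1$, which is Eq.~\eqref{eq:Delta}.

Finally, we check the $\av{u}$ term of Eq.~\eqref{eq:D}, using a dressed photon line as in ref.~\cite{BK}. For one-photon exchange, the difference between the axial and vector vertices has the large-$k$ integrand
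\begin{equation}
 \frac{(d-6)^2-(d-2)^2}{d(1-\ep)}\,\frac{c_e}{1+\Pi}=\frac{4\ep\,n(\ep)\,c_e}{1+\Pi}\,.
\end{equation}
The recursion used for $\phi'$ now gives $\phi_1=6c_e$. For the coefficient of $c_eu_e$ it gives $3\phi_0=-4(\frac{55}{3}-16\zeta_3)+24$. The corresponding term in $\ln D$ is $-\phi_0=\frac{148}{9}-\frac{64}{3}\zeta_3$, in agreement with ref.~\cite{PR}.

\section{Non-singlet and pure-singlet renormalization constants}
\label{app:res}
We write $Z_5=D(1+R)$, with $D$ regarded as a diagonal matrix. To the order needed, $R$ is given by Eq.~\eqref{eq:P} with $40$ replaced by $52$. The leading terms of $\gamma$ and $R$ commute, since both are proportional to $M$. Through four loops, Eq.~\eqref{eq:gms} therefore becomes
\begin{equation}
 \gms=\gamma_{\rm ns}+\gamma_{\rm ps}\,,\qquad \gamma_{\rm ns}=-\cB\ln D\,,\qquad
 \gamma_{\rm ps}=D^{-1}\gamma D+[\gamma_{\rm ns},R]-\cB R\,.
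\end{equation}
The derivation $\cB$ multiplies each of $c_j^f$, $\tau_j^f$, $A_j$ and $t_j$ by $\beta_j$, and $\cB u_j=\beta_ju_j+\sum_r\tau_j^r\av{\beta}_r$. With a superscript denoting the loop order, the non-singlet part is
\begin{align}
 \gamma_{\rm ns}^{(2)}={}&-\tfrac{44}{3}\av{A}+\tfrac{16}{3}\av{t}\,,\\
 \gamma_{\rm ns}^{(3)}={}&-\tfrac{3578}{27}\av{A^2}+\tfrac{1664}{27}\av{At}-\tfrac{32}{27}\av{t^2}+16\av{u}+\tfrac{308}{3}c\av{A}-\tfrac{112}{3}c\av{t}\,,\\
 \gamma_{\rm ns}^{(4)}={}&\big(616\zeta_3-\tfrac{36607}{27}\big)\av{A^3}+\big(\tfrac{64232}{81}+\tfrac{32}{3}\zeta_3\big)\av{A^2t}
 -\big(\tfrac{2936}{81}+\tfrac{256}{3}\zeta_3\big)\av{At^2}-\tfrac{832}{81}\av{t^3}\nonumber\\
 &+\big(1056\zeta_3-\tfrac{1870}{3}\big)c^2\av{A}+\big(\tfrac{680}{3}-384\zeta_3\big)c^2\av{t}-112c\av{u}-8\av{u^c}\nonumber\\
 &+\big(\tfrac{125804}{81}-\tfrac{3520}{3}\zeta_3\big)c\av{A^2}+\big(\tfrac{50050}{81}-\tfrac{1760}{3}\zeta_3\big)\av{A}^2\nonumber\\
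 &+\big(\tfrac{1280}{3}\zeta_3-\tfrac{62960}{81}\big)c\av{At}+\big(\tfrac{640}{3}\zeta_3-\tfrac{23920}{81}\big)\av{A}\av{t}\nonumber\\
 &+\big(\tfrac{6688}{27}-\tfrac{1408}{9}\zeta_3\big)\av{Au}+\big(\tfrac{3224}{27}-\tfrac{704}{9}\zeta_3\big)\av{u^A}\nonumber\\
 &+\tfrac{4160}{81}c\av{t^2}+\tfrac{2080}{81}\av{t}^2+\big(\tfrac{512}{9}\zeta_3-\tfrac{1280}{27}\big)\av{tu}+\big(\tfrac{256}{9}\zeta_3-\tfrac{1120}{27}\big)\av{u^t}\,.
\end{align}
The pure-singlet part is
\begin{equation}
 (\gamma_{\rm ps})_{fh}=\sum_j\tau_j^fc_j^h\big(-12+S_1+S_2\big)+(208-192\zeta_3)(M^2)_{fh}\,,
\end{equation}
where
\begin{align}
 S_1={}&-\tfrac{218}{3}A_j-\tfrac83t_j+84c^h-48c^f\,,\\
 S_2={}&\big(572\zeta_3-\tfrac{16213}{27}\big)A_j^2+\big(368\zeta_3+\tfrac{1144}{27}\big)A_jt_j+\tfrac{464}{27}t_j^2+(272-384\zeta_3)u_j\nonumber\\
 &-534(c^h)^2+336c^hc^f+72(c^f)^2+c^h\big(604A_j-16t_j\big)\nonumber\\
 &+c^f\Big[\big(\tfrac83-352\zeta_3\big)A_j+\big(128\zeta_3-\tfrac{352}{3}\big)t_j\Big]\nonumber\\
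 &+\tfrac{706}{3}\av{A}_h-\tfrac{104}{3}\av{t}_h+(4-176\zeta_3)\av{A}_f+(64\zeta_3-48)\av{t}_f\,.
\end{align}
For a simple group with identical flavors, these expressions reduce to the four-loop results of refs.~\cite{CC4,CC5} in every color factor.

Let $\cB_1$ and $\cB_2$ be the one- and two-loop parts of $\cB$. Solving the first of Eqs.~\eqref{eq:RG} gives
\begin{align}
 \Zms^{(2)}&=-\frac{\gms^{(2)}}{2\ep}\,,\qquad
 \Zms^{(3)}=-\frac{\cB_1\gms^{(2)}}{6\ep^2}-\frac{\gms^{(3)}}{3\ep}\,,\\
 \Zms^{(4)}&=-\frac{\cB_1^2\gms^{(2)}}{24\ep^3}
 +\frac{1}{\ep^2}\bigg[\frac{(\gms^{(2)})^2-\cB_2\gms^{(2)}}{8}-\frac{\cB_1\gms^{(3)}}{12}\bigg]-\frac{\gms^{(4)}}{4\ep}\,.
\end{align}
The non-singlet constant is obtained by keeping only $\gamma_{\rm ns}$. The second of Eqs.~\eqref{eq:RG} gives the mixing counterterms of the anomaly operators. At order $L=2,3,4$ in the couplings,
\begin{equation}
 X_j^{(L)}=\frac{\big[\cB X_j-\Gamma_jZ_5\Zms\big]^{(L)}}{(L-1)\,\ep}\,.
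\end{equation}

\end{document}
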